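\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Linear Sigma Model at finite baryonic density:\\
symmetry radius and critical density for arbitrary condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear sigma model with a massive vector field is studied in cold baryonic matter. Its mean field energy is minimized over all periodic sigma and pion condensates, with no ansatz for their shape or amplitude. For this purpose two lower bounds on the energy of the baryons are proved. The first applies to weak Yukawa coupling $g$. It fixes the density of chiral restoration to one part in $10^7$, and it gives the symmetry radius exactly outside a window around the transition. The window closes when the Dirac sea is included. The second shows that the model without the sea has a sharp critical coupling $g_*\simeq 8.00$. For $g<g_*$ the symmetry is restored when the quartic coupling is large, at a density given asymptotically by an explicit formula. For $g>g_*$ it is never restored, and the radius grows as $\rho_B^{1/3}$.
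\end{abstract}

\maketitle

\section{Introduction}

Chiral symmetry is expected to be restored when baryonic matter is sufficiently compressed. The density $\rho_c$ at which this happens is usually estimated in hadronic models, the simplest being the Linear Sigma Model \cite{GML,LeeWick}. In Ref.~\cite{Braghin} classical values were allowed for the sigma, pion and vector fields, and restoration was described by a symmetry radius, $R^2=\sigma^2+\bm\pi^2$. A factorization of the stability condition, stated there to be unproved, led to $R^2-v^2=\tilde C\sqrt{\rho_B}$. Extrapolating this law to vanishing meson masses gave $\rho_c\simeq4.3\rho_0$, where $\rho_0$ is the saturation density.

The main obstacle to a determination of $R$ and $\rho_c$, even in mean field theory, is that the condensates need not be uniform \cite{review}. Exact crystalline solutions are known in one space dimension \cite{Thies,Benini}. In three dimensions two methods are in use. One compares selected profiles, mostly the chiral density wave and soliton lattices \cite{DN,KBK,Nickel,CBS,Heinz,PS}, and so bounds the energy from above. The other tests a uniform state against infinitesimal modulations \cite{Motta,daSilva}. Neither can exclude a state of lower energy with some other shape and a finite amplitude, a problem raised explicitly in \cite{Broniowski}. That requires a lower bound valid for all configurations, and we know of none that determines the ground state of this model.

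In this work such bounds are proved. The calculation rests on the following choices: (1) the mesons are static classical fields at zero temperature, and the vector field has only a time component; (2) as in \cite{Braghin}, the meson potential keeps its tree level form, so the energy of the Dirac sea is omitted until Sec.~\ref{sea}; (3) there is no explicit symmetry breaking, and so no bare baryon mass. No further approximation is made. With $g$ the Yukawa coupling and $\lambda$ the quartic coupling, the results hold for any vector coupling and are the following.

(i) For $g\le1/2$ and $\lambda\ge8g^4$, one has $\rho_c=\frac{2\pi}{3}(\lambda v^2/g^2)^{3/2}$ with a relative error below $10^{-7}$. Outside an explicit window around $\rho_c$, the absolute minimum is uniform and its radius is known exactly, Eqs.~(\ref{gap}) and (\ref{rcweak}).

(ii) For every $g<g_*\simeq8.00$, the critical density is at least the density $\rho_s$ of Eq.~(\ref{rs}), and $\rho_c/\rho_s\to1$ as $\lambda\to\infty$.

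(iii) For $g\ge g_*$ and any $\lambda$, the symmetry is not restored at any density.

The square root law is also shown to fail for all couplings.

The proofs combine the classical method of bounding an integral by its moments \cite{Karlin} with estimates at the Fermi surface. The latter adapt ideas of Bach {\it et al.} \cite{BBHS}, Rumin \cite{Rumin}, and Frank, Lewin, Lieb and Seiringer \cite{FLLS}. Results of a similar kind exist for the Hartree--Fock electron gas \cite{GHL} and for BCS theory \cite{HHSS}. The uniform gap equation, the static response function and the density wave spectrum used below are all known. The new ingredients are the inequalities (\ref{first}) and (\ref{second}).

\section{The model at finite $\rho_B$ with nonuniform condensates}

With a baryon isodoublet $\psi$ and $\Phi=(\sigma,\bm\pi)$, the Lagrangian density is
\be
{\cal L}=\bar\psi\big[i\gamma^\mu\partial_\mu-g_V\gamma^\mu V_\mu-g(\sigma+i\gamma_5\bm\tau\cdot\bm\pi)\big]\psi
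+\tfrac12(\partial_\mu\Phi)^2-\tfrac\lambda4(\Phi^2-v^2)^2-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac12m_V^2V_\mu V^\mu ,
\ee
where $g,\lambda,v>0$. The vacuum sigma mass is given by $m_\sigma^2=2\lambda v^2$.

The field $\Phi({\bf x})$ is any smooth function which is periodic on some lattice, and the lattice is varied too. Spatial averages are written $\av{\cdot}$. Define
\be
R^2=\av{\Phi^2},\qquad m=g\Phi,\qquad M=gR,\qquad X=\av{(m^2-M^2)^2+|\nabla m|^2}.
\ee
The symmetry radius $R$ vanishes only if $\Phi\equiv0$, and $X$ vanishes only if $\Phi$ is constant. The energy density of the spin zero fields obeys
\be\label{U}
U=\av{\tfrac12|\nabla\Phi|^2+\tfrac\lambda4(\Phi^2-v^2)^2}\ge\tfrac\lambda4(R^2-v^2)^2+KX,\qquad
K=\min\Big(\frac1{2g^2},\frac{\lambda}{4g^4}\Big).
\ee

The Dirac Hamiltonian is $D=D_0+\cM$, with $D_0=\bm\alpha\cdot{\bf p}$, $\cM=\beta_am_a$, $\beta_0=\beta$ and $\beta_j=i\beta\gamma_5\tau_j$. The seven $8\times8$ matrices $\alpha_i,\beta_a$ anticommute and square to one. Therefore
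\be\label{D2}
D^2=p^2+M^2+W,\qquad W=m^2-M^2-i\alpha_i\beta_a\partial_im_a,\qquad \av{\tr W}=0,\qquad\av{\tr W^2}=8X .
\ee
A periodic operator $O$ has $8\times8$ blocks $O_{pp'}$ between plane waves whose momenta differ by a reciprocal lattice vector ${\bf q}$. Its trace per unit volume is $\Tr O=\int_p\tr O_{pp}$, where $\int_p=\int d^3p/(2\pi)^3$. We write $\|O\|_2^2=\Tr O^\dagger O$, $y_+=\max(y,0)$ and $\theta(0)=\sgn0=1$.

Baryons and antibaryons are described by periodic density matrices $0\le n\le\theta(D)$ and $0\le\bar n\le1-\theta(D)$. Their energy and mean density are
\be\label{rho}
E_f=\Tr|D|(n+\bar n),\qquad \rho_B=\Tr n-\Tr\bar n-\tfrac12\Tr\sgn D\equiv\frac{2k^3}{3\pi^2},
\ee
which defines $k$. The term with $\sgn D$ is the baryon number induced by the meson fields \cite{GW}, so Skyrme crystals are included. Its convergence is shown below.

Eliminating $V_0$ by its field equation gives
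\[
E_V=\frac{g_V^2}{2}\sum_q\frac{|\rho_q|^2}{q^2+m_V^2}\ \ge\ \frac{g_V^2\rho_B^2}{2m_V^2},
\]
where $\rho_q$ are the Fourier coefficients of the local baryon density. Equality holds when that density is uniform.

The total energy density is $\cH=U+E_f+E_V$, and $\cE(\rho_B)$ is its infimum at fixed $\rho_B$. Statements about the ground state refer to the limit along every minimizing sequence. The critical density $\rho_c$ is the smallest density beyond which the ground state always has $R=0$.

Minimizing $E_f-\mu\rho_B$ over $n$ and $\bar n$ shows that, for any $\mu>0$,
\be\label{basic}
\cH\ge U+\Tr f(D)+\mu\rho_B+\frac{g_V^2\rho_B^2}{2m_V^2},\qquad f(\eps)=\tfrac12\big(|\eps|-|\eps-\mu|\big).
\ee
Equality holds for a constant field with a filled Fermi sphere and $\mu^2=k^2+M^2$. The energy of this uniform state is
\be
\cH_u(R)=\tfrac\lambda4(R^2-v^2)^2+4\int_{p<k}E+\frac{g_V^2\rho_B^2}{2m_V^2},\qquad E=\sqrt{p^2+M^2}.
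\ee

\subsection{Spectral moments and the radius at low density}

Let $\nu_p$ be the probability measure defined by $\int\phi\,d\nu_p=\frac18\tr\phi(D)_{pp}$, so that $\Tr\phi(D)=8\int_p\int\phi\,d\nu_p$. Its first four moments are known for every configuration:
\be\label{mom}
\int\eps\,d\nu_p=\int\eps^3d\nu_p=0,\qquad\int\eps^2d\nu_p=E^2,\qquad\int(\eps^2-E^2)^2d\nu_p=X .
\ee
The odd ones vanish because products of one or three of the seven matrices are traceless. The even ones follow from (\ref{D2}).

Let $|j\rangle$ be a plane wave eigenstate of $D_0$, with energy $e_j=\pm p$. Since $\cM_{pp}$ anticommutes with $\bm\alpha\cdot{\bf p}$, one has $\langle j|\cM|j\rangle=0$. Hence $D$ has mean $e_j$ and variance $M^2$ in this state, which implies
\be\label{abs}
\int|\eps|\,d\nu_p\ge p,\qquad\int(|\eps|-p)^2d\nu_p\le M^2 .
\ee

The odd cubic $\cS(u)=(3u-u^3)/2$ satisfies
\be\label{cubic}
0\le1-\cS(u)=\tfrac12(1-u)^2(2+u)\le(1-u^2)^2\qquad(u\ge0).
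\ee
Taking $u=\eps/E$ in (\ref{mom}) gives the first of the following bounds. The second is Chebyshev's inequality:
\be\label{tail}
\Big|\int\sgn\eps\,d\nu_p\Big|\le\frac X{E^4},\qquad \nu_p(\eps^2\le y)\le\frac{X}{(E^2-y)^2}\quad(y<E^2).
\ee
The traces in (\ref{rho}) and (\ref{basic}) therefore converge absolutely.

Two consequences hold for all couplings. From here on, $C$ denotes numerical constants.

First take $\mu=k$ and $L\ge2$, and compare $\Tr f(D)$ with $\Tr f(D_0)$. Since $|f'|\le1$, each state with $p\le Lk$ changes the trace by at most $M$. By (\ref{tail}), the states with $p>Lk$ change it by at most $CX/L$ in total. Choosing $L$ so that $C/L\le K$ gives
\be\label{cont}
\cH-\cH_u(0)\ge-CL^3k^3gR-\tfrac\lambda2v^2R^2 .
\ee
Thus the ground state has $R>0$ whenever some state lies below $\cH_u(0)$.

Next dilate a state, $\Phi({\bf x})\to l\,\Phi(l{\bf x})$, so that $\rho_B\to l^3\rho_B$. Then $E_f$ and the gradient and quartic terms scale as $l^4$, while $R^2$ scales as $l^2$. The vector energy is multiplied by $l^4$, with $m_V$ replaced by $m_V/l$. The new energy is at least $\cE(l^3\rho_B)$, with equality at $l=1$ for the ground state. Its first two derivatives in $l$ stay bounded along a minimizing sequence. Hence $\cE$ is locally Lipschitz, and the virial relation
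\be
\lambda v^2(v^2-R^2)=4\cE-3\rho_B\cE'+m_V^2\av{V_0^2}
\ee
holds at almost every density.

Now $0\le\cE\le\cH_u(v)=O(\rho_B)$ and $m_V^2\av{V_0^2}\le2E_V\le2\cE$. Integration by parts then gives $\int_0^{\rho_B}(v^2-R^2)\,d\rho=O(\rho_B^2)$. This excludes $R^2-v^2=\tilde C\sqrt{\rho_B}$ with $\tilde C\ne0$.

\subsection{Symmetry radius at weak coupling}

An arbitrary configuration will be compared with the uniform one of the same radius. Put $\mu^2=k^2+M^2$ and write $f=f_1+f_2$, where
\be
f_1=-\frac{(\mu^2-\eps^2)_+}{2\mu},\qquad
f_2=\begin{cases}\eps_+-\eps^2/2\mu,&|\eps|\le\mu,\\ \frac\mu2\sgn\eps,&|\eps|>\mu.\end{cases}
\ee
By the loss of a term we mean the amount by which it can fall below its uniform value.

{\it The term $f_2$.} For $p>k$ and $u=\eps/E$ one has $f_2\ge\frac\mu2[\cS(u)-(1-u^2)^2]$. For $\eps<0$ this follows from (\ref{cubic}) and $f_2\ge-\mu/2$. For $\eps\ge0$ it follows from $f_2=\frac\mu2[1-(1-\eps/\mu)_+^2]$ and $E>\mu$. The uniform value is zero, so these momenta lose at most
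\[
8\int_{p>k}\frac{\mu X}{2E^4}\le\frac{2X}{\pi^2}.
\]

For $p<k$ use $f_2\ge\eps_+-\eps^2/2\mu$, which holds for all $\eps$. The identity $4E\eps_+=(\eps+E)^2-(|\eps|-E)^2$ and Eq.~(\ref{abs}) give, respectively,
\[
\int\eps_+d\nu_p\ge\frac E2-\frac X{4E^3},\qquad \int\eps_+d\nu_p\ge\frac p2\ge\frac E2-\frac{M^2}{4p}.
\]
Fix $0<\eta<1$. The first bound is used for $E\ge\eta\mu$, with a total loss of at most $X\ln(1/\eta)/\pi^2$. The second is used for $E<\eta\mu$. That region is empty unless $M<\eta\mu$, and it lies inside $p<\eta k$. Its loss is at most $\eta^2k^2M^2/2\pi^2$.

{\it The term $f_1$.} Here the loss is $J/2\mu$, with
\[
J=\Tr(\mu^2-D^2)_+-\Tr(k^2-p^2)_+ .
\]
The moments alone would give a logarithmic divergence at the Fermi surface. The inequality of \cite{FLLS} has no such divergence, but it concerns scalar potentials and contains a term $|W|^{5/2}$ which $U$ does not control. We adapt its proof, and use $D^2\ge0$ at large momenta.

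Let $\Pi_-$, $\Pi_+$ and $B$ project on $E^2<\mu^2$, $\mu^2\le E^2<2\mu^2$ and $E^2\ge2\mu^2$. Set $A=1-B$, $P=\theta(\mu^2-D^2)$, $b=|p^2-k^2|$ and $N=\mu/4\pi^2$, and define
\[
\gamma_-=\Pi_-(1-P)\Pi_-,\qquad\gamma_+=\Pi_+P\Pi_+,\qquad T=\Tr b(\gamma_++\gamma_-).
\]
Since $\Tr W\Pi_-=0$, Eq.~(\ref{D2}) gives the identity
\be\label{J}
J=-T-\Tr W(\gamma_+-\gamma_-)-2\,{\rm Re}\Tr\Pi_-W\Pi_+P-\Tr AWBP+\Tr B(\mu^2-D^2)_+ .
\ee
The last four terms are estimated in turn.

(1) Let $\gamma=\gamma_\pm$, and let $r$ be an eigenvalue of the matrix $\gamma({\bf x},{\bf x})$. Let $r_y$ be the diagonal element of $\theta(b-y)\gamma\,\theta(b-y)$ at the same point and in the same spinor. The momenta in $\Pi_\pm$ with $b<y$ have $\int_p1\le\sqrt2Ny$. Since $0\le\gamma\le1$, the triangle inequality gives $\sqrt r\le\sqrt{r_y}+(\sqrt2Ny)^{1/2}$. Hence, as in \cite{Rumin},
\[
\int_0^\infty r_y\,dy\ge\int_0^\infty\big[\sqrt r-(\sqrt2Ny)^{1/2}\big]_+^2dy=\frac{r^2}{6\sqrt2N}.
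\]
Summing over eigenvalues and averaging over ${\bf x}$ gives $\av{\tr\gamma({\bf x},{\bf x})^2}\le6\sqrt2N\Tr b\gamma$. Both matrices $\gamma_\pm({\bf x},{\bf x})$ are positive, so the trace of their product is nonnegative. The Schwarz inequality then yields
\[
|\Tr W(\gamma_+-\gamma_-)|\le(6\sqrt2)^{1/2}(8XNT)^{1/2}.
\]

(2) Because $P$ is a projector, $T\ge\sum_q\int_p(b_p+b_{p'})\tr(P_{pp'}P_{p'p})$. Here ${\bf p}'={\bf p}+{\bf q}$, with ${\bf p}$ in $\Pi_-$ and ${\bf p}'$ in $\Pi_+$. The static Lindhard function \cite{FW} satisfies
\[
\int_{p<k<p'}\frac1{b_p+b_{p'}}=\frac k{8\pi^2}\Big[\frac12+\frac{1-x^2}{4x}\ln\Big|\frac{1+x}{1-x}\Big|\Big]\le\frac N2,\qquad x=\frac q{2k}.
\]
By the Schwarz inequality, $2|\Tr\Pi_-W\Pi_+P|\le\sqrt2\,(8XNT)^{1/2}$.

(3) From (\ref{D2}) and (\ref{tail}),
\[
\|AW\|_2^2\le8XN\mu^2\,\frac{4\sqrt2}3,\qquad
\|BP\|_2^2\le\frac{8XN}{\mu^2}\int_2^\infty\frac{\sqrt y\,dy}{(y-1)^2}=\frac{8XN}{\mu^2}\big[\sqrt2+\ln(1+\sqrt2)\big].
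\]
Therefore $|\Tr AWBP|\le2.09\,(8XN)$.

(4) For $E^2\ge2\mu^2$ one has $(\mu^2-\eps^2)_+\le\mu^2(1-\eps^2/E^2)^2$. By (\ref{mom}), the last term of (\ref{J}) is at most $\sqrt2\,(8XN)$.

Maximizing over $T$,
\[
J\le8XN\Big\{\tfrac14\big[(6\sqrt2)^{1/2}+\sqrt2\big]^2+2.09+\sqrt2\Big\}\le8.2\,(8XN),
\]
so $f_1$ loses at most $8.2X/\pi^2$. Collecting the losses in (\ref{basic}) and using (\ref{U}) gives the first inequality. {\it For all couplings, all states and all $0<\eta<1$,}
\be\label{first}
\cH\ge\cH_u(R)+\Big[K-\frac{10.2+\ln(1/\eta)}{\pi^2}\Big]X-\frac{\eta^2k^2M^2}{2\pi^2},
\ee
{\it and the last term is absent if $M\ge\eta\mu$.}

Suppose now that $K\ge2$, that is, $g\le1/2$ and $\lambda\ge8g^4$. Choose $\eta=e^{11-\pi^2K}<1.7\times10^{-4}$, which makes the bracket positive. With $\kappa=\lambda/g^4$ and $k_0^2=\pi^2\lambda v^2/g^2$,
\be\label{Hu}
\cH_u(R)-\cH_u(0)=\frac{(k^2-k_0^2)M^2}{2\pi^2}+\frac\kappa4M^4-\frac{M^4}{\pi^2}\int_0^k\frac{p\,dp}{(p+E)^2}.
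\ee
Using $(p+E)^2\ge4p^2+M^2$ and $\ln y\le\eta^2y-1-\ln\eta^2$, the magnitude of the last term is at most
\[
\frac{M^4}{8\pi^2}\ln\Big(1+\frac{4k^2}{M^2}\Big)\le\frac{M^4}{4\pi^2}\ln\frac1\eta+\frac{\eta^2k^2M^2}{2\pi^2}.
\]
Since $\ln(1/\eta)\le\pi^2\kappa/4$, every state obeys
\be\label{small}
\cH-\cH_u(0)\ge\frac{[(1-2\eta^2)k^2-k_0^2]M^2}{2\pi^2}+\frac\kappa8M^4 .
\ee
For $(1-2\eta^2)k^2\ge k_0^2$ the only minimum is therefore $\Phi=0$.

Below the transition write $k^2=(1-d)k_0^2$, with $d>0$. Equation (\ref{Hu}) gives $\min\cH_u\le\cH_u(0)-d^2k_0^4/(4\pi^4\kappa)$, so the symmetry is broken. A state with $M<\eta\mu$ has $M^2\le2\eta^2k_0^2$. By (\ref{small}) its energy is at least $\cH_u(0)-(d+2\eta^2)\eta^2k_0^4/\pi^2$, which exceeds $\min\cH_u$ when $d>8\pi^2\kappa\eta^2$. For all other states the last term of (\ref{first}) is absent, and the minimum requires $X=0$.

It follows that {\it for $k^2<(1-8\pi^2\kappa\eta^2)k_0^2$ the absolute ground state is the uniform minimum of $\cH_u$}. Its radius satisfies the familiar gap equation \cite{LeeWick}
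\be\label{gap}
v^2-R^2=\frac{g^2}{\pi^2\lambda}\Big[k\mu-M^2\ln\frac{k+\mu}M\Big],
\ee
whose right side is $g\rho_B/\lambda v$ to leading order at low density. Moreover,
\be\label{rcweak}
1\le\frac{\rho_c}{\frac{2\pi}3(\lambda v^2/g^2)^{3/2}}\le(1-2\eta^2)^{-3/2}<1+10^{-7}.
\ee
This proves (i). For $g=\lambda=1/2$, which corresponds to $m_\sigma=2gv$, the undecided window has relative width below $2\times10^{-5}$ in $k^2$. At fixed $\lambda$ it shrinks exponentially in $1/g^2$.

\subsection{Critical density and critical coupling}\label{crit}

Larger values of $g$ require a bound whose quadratic part is exact. That part involves the response of massless fermions,
\be\label{h}
h(x)=1-x\int_0^1\ln\Big|\frac{x+y}{x-y}\Big|dy=1-x\ln\Big|\frac{1+x}{1-x}\Big|-x^2\ln\big|1-x^{-2}\big| .
\ee
This function is continuous and bounded, with $h(0)=1$.

Take $\mu=k$ and use units with $k=1$. Let $\vartheta$ be the angle between ${\bf p}$ and ${\bf p}'={\bf p}+{\bf q}$. Summed over spin and isospin,
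\be\label{me}
|\cM_{ij}|^2=4|m_q|^2\sin^2(\vartheta/2)\quad(e_ie_j>0),\qquad
|\cM_{ij}|^2=4|m_q|^2\cos^2(\vartheta/2)\quad(e_ie_j<0).
\ee
Sums over states $i,j$ are understood per unit volume.

Fix a smooth, even, convex function $a$ with $a(\eps)=|\eps|$ for $|\eps|\ge1$. For $0<\delta\le1/4$ put $w(\eps)=\frac12[\delta\,a(\eps/\delta)-|\eps|]$ and $\chi(\eps)=\frac12a'(\delta\eps)$. Then $0\le w\le\delta/2$, and $w$ vanishes for $|\eps|\ge\delta$. Write
\be
f(\eps)=F(\eps)+\chi(\eps)-w(\eps)+w(\eps-1).
\ee
The last three terms carry the limits of $f$ at infinity and its two kinks. Thus $F$ is smooth and has compact support. Each term is compared with its value at $\Phi=0$.

{\it (1) The smooth part.} The Helffer--Sj\"ostrand formula \cite{DS} states that $F(D)=\pi^{-1}\int\bar\partial\tilde F(z)\,G\,d^2z$, where $G=(D-z)^{-1}$. Here $\tilde F$ is a compactly supported extension of $F$ with $|\bar\partial\tilde F|\le C_\delta|{\rm Im}\,z|^5$. With $G_0=(D_0-z)^{-1}$,
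\[
G=\sum_{l=0}^3(-G_0\cM)^lG_0+(G_0\cM)^2G(\cM G_0)^2 .
\]
The odd orders are traceless, since conjugation by $\gamma_5$ reverses $\cM$ and preserves $D_0$. By the H\"older and Schwarz inequalities, the trace of the remainder is bounded in modulus by
\[
\|G\|\,\Tr\big(m^2|G_0|^2\big)^2\le\|G\|\,\av{m^4}\int_p\tr|G_0|^4\le C_\delta|{\rm Im}\,z|^{-5}\av{m^4}.
\]
It therefore contributes at most $C_\delta\av{m^4}$.

By (\ref{me}) and an angular integration, the second order term is
\[
\frac12\sum_{i,j}|\cM_{ij}|^2\frac{F'(e_i)-F'(e_j)}{e_i-e_j}
=\sum_q\frac{|m_q|^2}{\pi^2}\int_0^\infty dp\,\big[F'(p)-F'(-p)\big]\Big[p-\frac q4\ln\Big|\frac{q+2p}{q-2p}\Big|\Big].
\]
The first bracket is bounded, and it equals $\theta(1-p)$ except for $p<\delta$ and $|p-1|<\delta$. The second is bounded in $L^2(0,2)$ uniformly in $q$. This term is therefore $\sum_qh(q/2)|m_q|^2/2\pi^2$, with an error of at most $C\delta^{1/2}M^2$.

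{\it (2) The odd step.} For $E\le2/\delta$, subtract from $\chi$ the cubic which matches $\chi$ and $\chi'$ at $\pm E$. This cubic is odd, so its integral against $\nu_p$ vanishes. The interpolation error is at most $C\delta^4(\eps^2-E^2)^2$. For $E>2/\delta$, Eq.~(\ref{tail}) gives $|\int\chi\,d\nu_p|\le CX/E^4$. Hence $|\Tr\chi(D)|\le C\delta X$.

{\it (3) The kink at zero.} On the positive axis $w'\le0$ and $w''\le C/\delta$. For $p\le2\delta$, Taylor's formula in $|\eps|$ and Eq.~(\ref{abs}) give $\int w\,d\nu_p\le w(p)+CM^2/\delta$. For $2\delta<p\le2$, Eq.~(\ref{abs}) gives $\int w\,d\nu_p\le2\delta M^2/p^2$. For $p>2$, Eq.~(\ref{tail}) gives $\int w\,d\nu_p\le C\delta X/p^4$. Hence
\[
\Tr w(D)\le\Tr w(D_0)+C\delta(M^2+X).
\]

{\it (4) The Fermi surface.} In this step let $b=|D_0-1|$, let $A$ project on $b<\delta$, and let $B$ project on $p>2$. Since $w\ge0$, one has $\Tr w(D-1)\ge\Tr A\,w(D-1)$. Jensen's inequality for $a$, applied in each state $|j\rangle$, then gives
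\[
\Tr w(D-1)\ge\Tr w(D_0-1)-J',\qquad J'=\tfrac12\Tr A\big(|D-1|-|D_0-1|\big).
\]
Put $Q=\theta(1-D)-\theta(1-D_0)$ and $T'=\Tr AbQ^2$. Because $\langle j|\cM|j\rangle=0$,
\[
J'=-T'-\Tr A\cM(1-B)Q-\Tr A\cM BQ .
\]

The number $(Q^2)_{jj}$ is the probability, in the state $|j\rangle$, that $D$ and $e_j$ lie on opposite sides of $1$. It is at most $M^2/b_j^2$. For $i$ in $A$ and $j$ outside $B$ it follows that
\[
\sum_{i,j}\sqrt{b_ib_j}\,|Q_{ji}|^2\le\Tr(1-B)bQ^2\le T'+CM^2\ln(1/\delta).
\]
Over the same states,
\[
\sum_{i,j}\frac{|\cM_{ij}|^2}{\sqrt{b_ib_j}}\le C\delta^{1/2}M^2 .
\]
For $e_j<0$ this is immediate from $b_j\ge1$. For $e_j>0$ the term $q=0$ vanishes. For $q\ne0$ use $d^3p=2\pi pp'dp\,dp'/q$ and $\sin^2(\vartheta/2)\le\sin(\vartheta/2)\le q/(2\sqrt{pp'})$. The factors of $q$ cancel, and the remaining integral of $|p-1|^{-1/2}|p'-1|^{-1/2}$ is $O(\delta^{1/2})$.

For the last term of $J'$, note that $BQA=B\,\theta(1-D)A$, and split the projector into $0\le D\le1$ and $D<0$. Equation (\ref{tail}) bounds the first part, and the variance of $D$ in the states of $A$ bounds the second. This gives $\|BQA\|_2^2\le C(X+M^2)$, while $\|A\cM\|_2^2\le C\delta M^2$. By the Schwarz inequality and maximization over $T'$,
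\[
J'\le-T'+C\delta^{1/4}M\big[T'+M^2\ln(1/\delta)\big]^{1/2}+C\delta^{1/2}(M^2+X)\le C\delta^{1/5}(M^2+X).
\]

Add the four estimates, use $X\le\av{m^4+|\nabla m|^2}$, choose $\delta$ small and restore $k$. With (\ref{basic}) this gives the second inequality. {\it For every $\varepsilon>0$ there is a number $C_\varepsilon$, independent of the couplings, the density and the configuration, such that}
\be\label{second}
\cH-\cH_u(0)\ge\frac12\sum_q\big[\Gamma(q)-\varepsilon g^2(k^2+q^2)\big]|\Phi_q|^2+\Big(\frac\lambda4-C_\varepsilon g^4\Big)\av{\Phi^4},
\ee
{\it where}
\be
\Gamma(q)=q^2-\lambda v^2+\frac{g^2k^2}{\pi^2}\,h\Big(\frac q{2k}\Big).
\ee
The amplitude of $\Phi$ is unrestricted.

The kernel $\Gamma$ is attained by the density wave $\sigma+i\pi_3=Re^{iqx_3}$. Its positive levels are doubly degenerate and equal $(p_\perp^2+\xi_\pm^2)^{1/2}$, with $\xi_\pm=\zeta\pm q/2$, $\zeta=\sqrt{z^2+M^2}$ and $z=|p_3|$ \cite{DN}. Fill the momenta $p_\perp^2<r_\pm^2\equiv[k^2-(z\pm q/2)^2]_+$. No baryon number is induced, since $\beta_1$ anticommutes with $D$. The baryon density is uniform and equal to $2k^3/3\pi^2$ for every $M$, and
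\[
E_f=\frac1{3\pi^2}\sum_\pm\int_0^\infty dz\,\big[(r_\pm^2+\xi_\pm^2)^{3/2}-|\xi_\pm|^3\big].
\]

Expand in $\zeta-z=M^2/(\zeta+z)$. The second derivative is bounded, and $\int(\zeta-z)^2dz=O(M^3)$. The first derivative is $\pi^{-2}\sum_\pm(z\pm q/2)(k-|z\pm q/2|)_+$, which is $O(z)$. Up to $o(M^2)$, the shift of $E_f$ is thus
\[
\frac{M^2}{2\pi^2}\;{\rm P}\!\int_{-k}^k\frac{y(k-|y|)}{y-q/2}\,dy=\frac{k^2M^2}{2\pi^2}\,h\Big(\frac q{2k}\Big).
\]
This state has $\cH-\cH_u(0)=\frac12\Gamma(q)R^2+o(R^2)$. By (\ref{cont}), the symmetry is broken whenever $\Gamma$ is negative for some $q$.

The minimum of $\Gamma$ is $k^2\Delta(g)-\lambda v^2$. When $\Delta>0$ it changes sign at the density $\rho_s$, where
\be\label{rs}
\Delta(g)=\min_{x\ge0}\Big[4x^2+\frac{g^2}{\pi^2}h(x)\Big],\qquad
\rho_s=\frac2{3\pi^2}\Big[\frac{m_\sigma^2}{2\Delta(g)}\Big]^{3/2}.
\ee
To find the sign of $\Delta$, put $y=1/x$. The derivative of $h/x^2$ with respect to $y$ is $2y-\ln|(y+1)/(y-1)|$. It changes sign only once, from negative to positive, at the root $y_0\simeq1.1997$ of $y\tanh y=1$. There $h/x^2=-y_0^2-\ln(y_0^2-1)\simeq-0.6165$. Hence $\Delta>0$ exactly when $g<g_*$, with
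\be
g_*=\frac{2\pi}{\sqrt{y_0^2+\ln(y_0^2-1)}}\simeq8.00 .
\ee

Let $g<g_*$. Then $4x^2+g^2h/\pi^2\ge c_g(1+4x^2)$ for some $c_g>0$. If $0<d<1$ and $(1-d)k^2\Delta\ge\lambda v^2$, it follows that $\Gamma(q)\ge d\,c_g(k^2+q^2)$. Choose $\varepsilon<d\,c_g/g^2$ and $\lambda_0=4C_\varepsilon g^4$. For $\lambda\ge\lambda_0$, Eq.~(\ref{second}) makes $\Phi=0$ the only minimum. Thus {\it for every $g<g_*$ and $0<d<1$ there is a $\lambda_0(g,d)$ such that}
\be\label{rc}
\rho_s\le\rho_c\le(1-d)^{-3/2}\rho_s\qquad\text{for }\lambda\ge\lambda_0(g,d).
\ee
The lower bound holds for all $\lambda$. This proves (ii).

Since $h(3/5)<0$, one has $\Delta<1.44$ for every $g$. With $\rho_0=0.15\ {\rm fm}^{-3}$ this gives a bound independent of $g$ and $g_V$:
\be
\rho_c>2.5\,\rho_0\,\big(m_\sigma/600\ {\rm MeV}\big)^3 .
\ee

For $g\ge g_*$ the minimum of $\Gamma$ is negative at all densities, which proves (iii). For $g>g_*$ the growth of the radius follows too. Take a density wave with $q=2k/y_0$ and with $M/k$ small and fixed. By dimensional analysis, $\cE\le\cH_u(0)-c_0k^4$ with $c_0(g,\lambda)>0$. Equation (\ref{cont}) then bounds $R/k$ from below for $k\ge v$. Conversely, $E_f\ge0$ and $\cE\le\cH_u(0)$ give $\lambda(R^2-v^2)^2\le\lambda v^4+2k^4/\pi^2$. Therefore
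\be
c_1\rho_B^{1/3}\le R\le c_2\rho_B^{1/3}\qquad(g>g_*,\ k\ge v),
\ee
with positive constants depending only on $g$ and $\lambda$.

\subsection{The Dirac sea}\label{sea}

Recent studies include the energy of the Dirac sea \cite{CBS,PS}. With a proper time cutoff $\Lambda$, this adds $\frac12\Tr s(D^2)$ to $\cH$ and $4\int_ps(E^2)$ to $\cH_u$, where
\[
s(y)=\frac1{2\sqrt\pi}\int_{\Lambda^{-2}}^\infty t^{-3/2}e^{-ty}dt .
\]
The parameters $g$, $\lambda$ and $v$ are now the bare ones. The function $s$ is convex, and $S(y)=\sqrt y+s(y)$ is smooth, with
\[
S''(y)=-\frac1{2\sqrt\pi}\int_0^{\Lambda^{-2}}t^{1/2}e^{-ty}dt\ge-\frac1{3\sqrt\pi\Lambda^3}.
\]

In the proof of (\ref{first}), the new term causes no loss for $p>k$, by Jensen's inequality. For $p<k$ write $\eps_++\frac12s(\eps^2)=\frac12\eps+\frac12S(\eps^2)$ and expand $S$ around $E^2$. The loss is at most $k^3X/(9\pi^{5/2}\Lambda^3)$, and it replaces both terms containing $\eta$. Hence
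\be
\cH\ge\cH_u(R)+\Big(K-\frac{10.8}{\pi^2}\Big)X\qquad(k\le2\Lambda).
\ee
{\it For $K\ge1.1$ the absolute ground state is uniform at all these densities, with no exceptional window.} This remains true if a term $c\sigma$ with $c>0$ is added to ${\cal L}$, because $\av\sigma\le R$.

For $c=0$, the bound on $S''$ makes $\cH_u$ strictly convex in $M^2$. Its slope at $M=0$ is $(k^2-k_0^2-\Lambda^2/2)/2\pi^2$. The transition is therefore continuous and occurs exactly at
\be
k^2=\frac{\pi^2\lambda v^2}{g^2}+\frac{\Lambda^2}2,
\ee
provided this value is below $4\Lambda^2$.

\subsection{Summary and Conclusions}

The symmetry radius and the critical density of the Linear Sigma Model were studied by minimizing the mean field energy over all periodic condensates. At weak coupling the uniform solution was proved to be the absolute minimum. This holds outside an explicit window without the Dirac sea, and at all $k\le2\Lambda$ with it. For every $g<g_*$, the threshold of linear stability was proved to become the true restoration density as $\lambda$ grows. The square root law of \cite{Braghin} does not hold for any choice of the couplings.

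If the whole nucleon mass comes from the condensate, then $g=M_N/f_\pi\simeq10>g_*$. The model without the sea then has no critical density, so the estimate $4.3\rho_0$ cannot be recovered from it. This is a limitation of the truncation and not a prediction for QCD. Density waves at very high density have been found numerically in related models, and they depend on the treatment of the sea \cite{CBS,PS}.

Several questions remain open. The explicit range $g\le1/2$ is far below hadronic couplings, and the number $\lambda_0$ in (\ref{rc}) has not been evaluated. For $g<g_*$ outside these two regimes, only the lower bound on $\rho_c$ is proved. The shape of the condensate is not determined where the ground state is nonuniform, and meson fluctuations are not included.

\end{document}
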